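\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Smoothness of the critical surface]{Smoothness of the critical surface of anisotropic percolation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider bond percolation on $\Z^d$ with edge probabilities that depend on the direction. The critical surface is shown to be a $C^\infty$ hypersurface wherever all edge probabilities lie below an absolute constant. The same holds for sufficiently spread-out models in dimensions $d\ge15$. The proof rests on a class of diagrammatic expansions that is closed under differentiation along the level sets of the susceptibility.
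\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and the main result}

In anisotropic bond percolation on $\Z^d$, the nearest-neighbour edges parallel to the $i$-th axis are open with probability $p_i$, independently of each other. The \emph{critical surface} $\mathcal S_d$ is the boundary, in $(0,1)^d$, of the set of parameters for which an infinite cluster exists. In the renormalization group picture such a surface is the stable manifold of a fixed point \cite{WK}. One therefore expects it to be smooth, although every point of it is a singularity of the model. We prove this in high dimensions.

\subsubsection{Finite-range percolation}
Let $\Lambda=-\Lambda$ be a finite subset of $\Z^d\setminus\{0\}$ containing the unit vectors. Let $\mathcal D_\Lambda$ be the open simplex of even probability distributions with support $\Lambda$. For $D\in\mathcal D_\Lambda$ and $s\ge0$, set $J=sD$, and declare the edge $\{x,y\}$ open with probability $1-e^{-J(x-y)}$. The two-point function and the susceptibility are
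\[
\tau(x)=\mathbb P(0\leftrightarrow x),\qquad \chi=\sum_x\tau(x).
\]
We write $s_c(D)$ for the percolation threshold and $\tau_{c,D}$ for the two-point function at $s=s_c(D)$. Our small parameter is
\begin{equation}\label{beta}
\beta(D)=\big\|\hat D/(1-\hat D)\big\|_{L^7},
\end{equation}
where $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$, and $\mathbb T^d$ carries the normalized Lebesgue measure.

\begin{remarks}\leavevmode
\begin{itemize}
\item If $D\le\lambda\tilde D$, then $s_c(\tilde D)\le\lambda s_c(D)$. Hence $s_c$ is locally Lipschitz. Comparison with a branching process gives $\chi\le(1-s)^{-1}$ for $s<1$, so that $s_c\ge1$.
\item In the nearest-neighbour case, $(s,D)$ are smooth coordinates on $(0,1)^d$, and $\mathcal S_d$ is the graph of $s_c$.
\item For $d\ge15$, the function $\beta$ is finite and continuous on $\mathcal D_\Lambda$.
\end{itemize}
\end{remarks}

For $d=2$, the critical surface is the line $p_1+p_2=1$ \cite{Ke}. Without an exact solution, the known results on critical curves and surfaces concern continuity, strict monotonicity and bounds; see \cite{AG,CS,CLS,Ba,HM} and \cite[Chapter 3]{Gr}. The work closest to ours in subject is \cite{GPS}. It treats the same regime of small edge probabilities, and locates $\mathcal S_d$ to leading order. Analyticity of observables is known away from the critical point \cite{GP}. In high dimensions, the lace expansion has given mean-field behaviour \cite{HS,FH} and, recently, scaling limits \cite{BH}. Sharp near-critical asymptotics are proved in \cite{Bl}. These works describe the approach to one critical point. As far as we know, smoothness of the critical surface has not been established in any dimension $d\ge3$.

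Our results are the following.

\begin{theorem}\label{main1}
There is an absolute constant $p_*>0$ such that, in every dimension $d$, the set $\mathcal S_d\cap(0,p_*)^d$ is a $C^\infty$ hypersurface. It contains the isotropic critical point if $d\ge1/p_*$.
\end{theorem}

\begin{theorem}\label{main2}
There is an absolute constant $\beta_0>0$ with the following property. Let $d\ge15$ and $\mathcal U=\{D\in\mathcal D_\Lambda:\beta(D)<\beta_0\}$. Then, on $\mathcal U$,
\begin{enumerate}[(i)]
\item $s_c$ is of class $C^\infty$;
\item $D\mapsto\tau_{c,D}\in\ell^r(\Z^d)$ is of class $C^\infty$, for every $r>d/(d-2)$;
\item $1/\hat\tau_{c,D}(k)=Q_D(k)+O(|k|^4)$, where $Q_D$ is a positive definite quadratic form of class $C^\infty$ in $D$.
\end{enumerate}
\end{theorem}

\begin{remarks}\leavevmode
\begin{itemize}
\item Let $\Lambda=\{0<|x|_\infty\le R\}$ and $\lambda^{-1}<|\Lambda|D<\lambda$ on $\Lambda$. The usual bound $1-\hat D(k)\ge c\min(1,R^2|k|^2)$ and Parseval's identity give $\beta(D)^7\le C_{d,\lambda}R^{-d}$ for $d\ge15$. Thus Theorem \ref{main2} covers all these spread-out models when $R$ is large. No lattice symmetry other than evenness is needed.
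\item Termwise differentiation of the lace expansion reaches only finitely many derivatives in a given dimension. The $n$-th derivative of its simplest coefficient leads to a loop of $n+2$ two-point functions, and this loop diverges at criticality when $d\le2n+4$.
\item We do not prove real analyticity. We also expect that $d\ge15$ can be replaced by $d>6$ for spread-out models, but our estimates do not give this.
\end{itemize}
\end{remarks}

\subsection{Plan of the proof}

\subsubsection{Level sets of the susceptibility}
We define $s_m(D)$ by $\chi=1/m$. The functions $s_m$ are smooth and increase to $s_c$ as $m\downarrow0$, so it suffices to bound their derivatives uniformly in $m$. A derivative in a general direction turns $\tau$ into a function of the size of $\tau*\tau$. Along a level set, the derivative of $1/\hat\tau$ vanishes at $k=0$, and the derivative of $\tau$ has the same integrability as $\tau$.

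Retuning one scalar parameter in this way, and passing regularity to a threshold through uniform limits, is also the scheme of the spectral renormalization group \cite{BFS,FFS}. The gain for tangential derivatives is familiar from the theory of Fermi surfaces \cite{FST}.

\subsubsection{Cutting out a strand}
The long connections inside a lace expansion coefficient are not two-point functions, since they interact with everything else. We group the pivotal edges in Russo's formula according to the strand of the cluster on which they lie. Given the rest of the configuration, a strand is a connection that avoids two obstacles. In Section \ref{first}, a resolvent identity expresses its response by the derivative of the free two-point function, plus corrections that are tied to the obstacles. The extra tie makes the corrections summable.

\subsubsection{Iteration}
In Section \ref{iter} we define a class of series that contains the first derivatives of the lace expansion and is preserved by this operation. The diagrams that occur are arbitrarily complicated. They share one connectivity property, introduced in Section \ref{tools}, which lets us bound all of them by H\"older's inequality. Each derivative costs only a polynomial factor in the size of a diagram, so the required smallness does not depend on the order. Section \ref{fin} concludes the proof.

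\section{Probabilistic and diagrammatic tools}\label{tools}

\subsection{Notation and standard facts}
We set $\|f\|_{1,p}=\sum_x(1+|x|)^p|f(x)|$. A function $f$ is identified with the kernel $f(v-u)$, and juxtaposition of kernels means composition. The identity is denoted by $1$ or $\delta$.

We realize the model as a random multigraph $\omega$. The numbers of edges joining the pairs $\{x,y\}$ are independent Poisson variables of mean $J(x-y)$, and parallel edges count as distinct. Except when taking the final limit, we assume $s<s_c$. We use the following facts.
\begin{enumerate}[(P1)]
\item For $s<s_c$ the cluster size has an exponential tail, locally uniformly in $J$, and $\chi\to\infty$ as $s\uparrow s_c$ \cite{AB,AN}. Consequently, expectations of bounded functions of finitely many clusters can be differentiated termwise, and $\tau$ is a smooth function of $J$ in every norm $\|\cdot\|_{1,p}$.
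\item The probability that given pairs $(u_j,v_j)$ are joined by edge-disjoint paths is at most $\prod_j\tau(v_j-u_j)$. This is the BK inequality \cite{BK}, applied to a binomial approximation of $\omega$.
\item The Mecke formula \cite[Chapter 4]{LP} reads
\[
\Ex\sum_{e\in\omega}\varphi(e,\omega)=\tfrac12\sum_{a,b}J(a-b)\,\Ex\,\varphi(ab,\omega+ab),
\]
where $\omega+ab$ has one additional edge $ab$. It can be iterated.
\item Let $f$ be even and supported in $\Lambda$, and put $\theta_e=f(a-b)/J(a-b)$ for an edge $e$ joining $a$ and $b$. Let $\partial_f$ denote the derivative with respect to $J$ in the direction $f$. Russo's formula is $\partial_f\Ex\varphi=\Ex\sum_{e\in\omega}\theta_e(\varphi(\omega)-\varphi(\omega-e))$, for bounded functions $\varphi$ of finitely many clusters.
\end{enumerate}

\subsection{Divisible diagrams}

\begin{definition}[Diagrams and bridges]
A \emph{diagram} is a finite connected multigraph with edges of two kinds, called \emph{bonds} and \emph{lines}. Its \emph{size} is its number of edges. It is \emph{$q$-divisible} if its lines can be split into $q$ classes, possibly empty, such that deleting any one class leaves the diagram connected.

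A \emph{bridge} is a new path with at most three lines and any number of bonds. Each of its ends is an existing vertex, or a new vertex subdividing a line. The two ends may not subdivide the same line.
\end{definition}

Contracting the bonds does not affect divisibility.

\begin{lemma}\label{ops}\leavevmode
\begin{enumerate}[(i)]
\item Subdividing a line of a $q$-divisible diagram gives a $(q+1)$-divisible diagram.
\item Adding a bridge preserves $q$-divisibility if $q\ge5$. If one end is an existing vertex, $q\ge4$ suffices.
\item Contracting a line, adding a line between existing vertices, and replacing a line by a chain of lines through existing vertices all preserve $q$-divisibility.
\item If a subdiagram $\Gamma_0\subset\Gamma$ and the contraction $\Gamma/\Gamma_0$ are $q$-divisible, then so is $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), give one half of the line a class of its own. For the last operation in (iii), put the whole chain in the class of the old line. For (iv), unite the classes with the same index. The rest of (iii) is clear.

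For (ii), let the ends $z_1,z_2$ subdivide lines $\ell_1\ne\ell_2$, of classes $\alpha_1,\alpha_2$. Choose distinct classes $\gamma_1,\gamma_2\notin\{\alpha_1,\alpha_2\}$. Put the lines of the bridge in distinct classes other than $\gamma_1,\gamma_2$. The subdivided diagram, without the bridge and without the class $\gamma_i$, contains a self-avoiding path from $z_1$ to $z_2$. This path uses one half of $\ell_i$. Move that half to $\gamma_i$, and leave the other in $\alpha_i$.

The new member of $\gamma_i$ lies on a cycle containing no other member of $\gamma_i$, so this class can be deleted. Any other class contains at most one line of the bridge, and contains a half of $\ell_i$ only if it contained $\ell_i$. Hence it can be deleted too. If $z_i$ is an existing vertex, omit $\gamma_i$.
\end{proof}

The next lemma is a form of power counting. Covers of a graph by complements of spanning trees are classical in the theory of flows \cite{Ja}.

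\begin{lemma}\label{holder}
Let $r\in\{0,1,2\}$, and let $\Gamma$ be a $(7-r)$-divisible diagram with $r$ lines declared exceptional. Attach a summable function $f_e\ge0$ to each edge $e=(e_-,e_+)$. Summing over the positions in $\Z^d$ of all vertices but one, we have
\[
\sum_{\bx}\prod_ef_e(\bx_{e_+}-\bx_{e_-})\le\prod_{\rm bonds}\|f_e\|_{\ell^1}\prod_{\rm exceptional}\|\hat f_e\|_{L^{7/2}}\prod_{\rm other\ lines}\|\hat f_e\|_{L^7}.
\]
\end{lemma}

\begin{proof}
By Fourier inversion, the sum is the integral of $\prod_e\hat f_e(k_e)$ against the Haar probability measure on the group of $\mathbb T^d$-valued flows on $\Gamma$. The variables $k_e$ outside any spanning tree are free coordinates on this group. Thus the $k_e$ in any set whose deletion leaves $\Gamma$ connected are independent and uniform.

Take seven such sets: the $7-r$ classes, and one singleton for each exceptional line. Bound the bond factors by their suprema. Split each exceptional factor $|\hat f_e|$ into two square roots, one for each set containing $e$. H\"older's inequality with seven equal exponents gives the claim.
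\end{proof}

A line is \emph{proper} if its ends have different positions. Put $\eta=\|\hat J\hat\tau\|_{L^7}$, and suppose that $s\le2$ and $\eta\le1$. We have $\tau\le\delta+J*\tau$, and the term $\delta$ can be dropped on a proper line. Consider a $6$-divisible diagram of size $M$, with $J$ on its bonds and $\tau$ on its lines. Summing Lemma \ref{holder} over the possible sets of proper lines, we find that
\begin{equation}\label{basic}
\text{the positions with at least $\nu$ proper lines contribute at most }4^M\eta^\nu .
\end{equation}
We fix an absolute constant $\eta_0>0$ with $8\eta_0^{1/10}\le1/2$.

Lines will usually carry colours, and each colour $i$ will come with a multigraph $H_i$ whose vertices lie in $\Z^d$. A \emph{realization} of a diagram assigns a position to each vertex, and to each line of colour $i$ a path in $H_i$ joining the positions of its ends. Paths of the same colour must be edge-disjoint. They may be trivial, and can always be taken self-avoiding. When we count the proper lines of a realization, we count coloured lines only.

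\subsection{The lace expansion in the presence of obstacles}\label{lace}
We need a variant of the expansion of Hara and Slade \cite{HS}. A related expansion, for clusters that avoid a random set, appears in \cite{HS2}.

\subsubsection{Weights}
Fix finite sets $B,S\subset\Z^d$, and $f,\theta$ as in (P4). Let $\eps$ be a formal variable with $\eps^2=0$, and put $J_\eps=J+\eps f$. For a multigraph $H$ and a vertex set $A$, let $H^A(u)$ be the component of $u$ in $H\setminus A$. It is empty if $u\in A$. Define
\[
W^A(H;u,v)=\one\{v\in H^A(u),\ H^A(u)\cap S=\emptyset\}\prod_e(1+\eps\theta_e),
\]
where $e$ runs over the edges that are pivotal for $u\leftrightarrow v$ in $H^A(u)$. Set
\[
Z_\eps^A(u,v)=\Ex\,W^A(\omega;u,v),\qquad Z_\eps^B=Z+\eps Z^\bullet .
\]
Thus $B$ is deleted, and $S$ must be avoided. If $B=S=\emptyset$, then $Z=\tau$ and $Z^\bullet=\partial_f\tau$.

Suppose that $y\in G=H^B(u)$. Let $G_*$ be the set of vertices $z\in G$ such that no single edge of $G$ separates $y$ from both $u$ and $z$. For $A\supset B$, put
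\begin{equation}\label{Phi}
\Phi^A(H;u,y)=W^A(H;u,y)-W^{A\setminus G_*}(H;u,y).
\end{equation}
Put $\Phi^A=0$ if $y\notin G$. Given multigraphs $H_j$ and points $u_j,y_j$, $0\le j\le N$, set
\begin{equation}\label{FN}
F_N=-\prod_{j=0}^N\Phi^{A_j}(H_j;u_j,y_j),\qquad A_0=B\cup\{u_0\},\quad A_j=B\cup H_{j-1}^B(u_{j-1}).
\end{equation}
Taking for the $H_j$ independent copies of $\omega$, we define
\begin{equation}\label{P}
P_\eps(u,v)=(P+\eps P^\bullet)(u,v)=\sum_{N\ge0}\ \sum_{u_0=u,\,y_N=v}\Ex[F_N]\prod_{j=1}^NJ_\eps(u_j-y_{j-1}).
\end{equation}
The inner sum is over the remaining points $u_j,y_j$.

In each contribution to $P^\bullet$, either one factor $J$ is replaced by $f$, or one edge $e$ of some $H_j$ carries the weight $\theta_e$. In the second case we always apply (P3). This gives a sum over two more points $c,c'$, with weight $\frac12f(c-c')$, of a \emph{marked version} of $F_N$. The marked version is evaluated at $\eps=0$, with $H_j+cc'$ in place of $H_j$. In its $j$-th factor, each $W$ is multiplied by the indicator that $cc'$ is pivotal for the corresponding connection. Both $F_N|_{\eps=0}$ and its marked versions are bounded by $1$, and are defined for arbitrary finite multigraphs.

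\subsubsection{Ladders}
A \emph{ladder} of length $N$ is built as follows. Start with two lines of colour $0$ from $u_0$ to $y_0$. For $j=1,\dots,N$, subdivide one of the two lines of colour $j-1$ by a vertex $w_{j-1}$. Then add a bond $(y_{j-1},u_j)$, lines $(u_j,y_j)$ and $(y_j,z_j)$ of colour $j$, and a line $(z_j,w_{j-1})$ of colour $j-1$. There are $2^N$ ladders of length $N$. They have size $5N+2$ and are $4$-divisible, by Lemma \ref{ops}(ii).

A \emph{marked ladder} is obtained by inserting a bond $(c,c')$ in a line, or by adding a bridge made of a line, this bond, and a line. It is $5$-divisible.

\begin{lemma}\label{ladder}
Let $u_j\ne y_{j-1}$ for all $j$. If $F_N|_{\eps=0}\ne0$, then a ladder is realized in $H_0,\dots,H_N$ with at least $N/2$ proper lines. If a marked version is nonzero, then a marked ladder is realized with at least $N/2-1$ proper lines.
\end{lemma}

\begin{proof}
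If the $j$-th factor is nonzero, then $A_j$ meets the corresponding set $G_*$ in a point $z_j$. Here $z_0=u_0$, and $z_j\in H^B_{j-1}(u_{j-1})$ for $j\ge1$. By Menger's theorem, there are edge-disjoint paths from $y_j$ to $u_j$ and to $z_j$. Follow a path in $H_j$ from $z_{j+1}$ until it first meets them, at $w_j$. This realizes a ladder. For each $j\ge1$, some line of colour $j-1$ or $j$ is proper, since otherwise $y_{j-1}=z_j=u_j$.

For a marked version, the same argument gives a ladder with $H_j+cc'$ in place of $H_j$. If one of its paths uses $cc'$, cut the path there. Otherwise, note that $cc'$ lies on a self-avoiding path from $u_j$ to $y_j$. Follow this path from $cc'$ in both directions until it meets the paths of colour $j$. If it ends on two different lines, we obtain a bridge. If it ends twice on one line, divert that line through $cc'$ and cut it there.
\end{proof}

\begin{lemma}\label{expansion}
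Let $s\le2$ and $\eta\le\eta_0$. Then \eqref{P} converges absolutely, with a summable majorant that depends only on $v-u$ and not on $B,S$. Moreover,
\begin{equation}\label{OZ}
Z_\eps^B=P_\eps+P_\eps J_\eps Z_\eps^B,
\end{equation}
and the kernel $P$ is symmetric.
\end{lemma}

\begin{proof}
Convergence follows from Lemma \ref{ladder}, (P2) and \eqref{basic}.

Suppose that $v\in\omega^B(u)$. The pivotal edges $e_1,\dots,e_r$ for $u\leftrightarrow v$ cut $\omega^B(u)$ into consecutive components $G_1,\dots,G_{r+1}$. Each has an entry point and an exit point, which we use as arguments of $W^A(G_j)$. For $A\supset B$,
\[
W^A(\omega;u,v)=\prod_{j=1}^{r+1}W^A(G_j)\prod_{j=1}^r(1+\eps\theta_{e_j}).
\]
Telescope $W^A-W^B$ so that the $j$-th term has $A$ on $G_1,\dots,G_{j-1}$, the difference on $G_j$, and $B$ afterwards. Let $G$ be the union of $G_1,\dots,G_j$ and the edges between them, and let $y$ be the exit point of $G_j$. Then $G_*=G_j$, and the factors up to $G_j$ give $\Phi^A(G;u,y)$.

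For $j\le r$, apply (P3) to $e_j=(y,u')$. After $e_j$ is removed, $G$ is the cluster of $u$ off $B$. Given $G$, the configuration off $B\cup G$ has its original law. Therefore
\begin{equation}\label{step}
(Z_\eps^A-Z_\eps^B)(u,v)=\Ex\,\Phi^A(\omega;u,v)+\sum_{y,u'}J_\eps(u'-y)\,\Ex\big[\Phi^A(\omega;u,y)\,Z_\eps^{B\cup\omega^B(u)}(u',v)\big].
\end{equation}
Start with $A=B\cup\{u\}$, for which $Z^A_\eps(u,v)=0$. Add and subtract $Z_\eps^B$ in the last factor, apply \eqref{step} to the difference, and repeat. Both components of $Z_\eps^A$ are bounded uniformly in $A$, so the remainder tends to zero by the ladder bound. This proves \eqref{OZ}.

At $\eps=0$, \eqref{OZ} gives $(1-PJ)Z=P$ and $(1-PJ)(1+ZJ)=1$. Since $Z$ is symmetric, its transpose gives $Z=(1+ZJ)P^T$. Multiplying on the left by $1-PJ$, we obtain $P=P^T$.
\end{proof}

For $B=S=\emptyset$, we write $\Pi,\Pi^\bullet$ instead of $P,P^\bullet$. Then $\tau=\Pi+\Pi J\tau$. Whenever $\Pi$ is invertible for convolution,
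\begin{equation}\label{E}
E=\Pi^{-1}-J
\end{equation}
is the convolution inverse of $\tau$, and $\hat E(0)=1/\chi$.

\section{The first derivative}\label{first}

\subsection{The infrared bound}
The following estimates are standard for models with full lattice symmetry. We prove them in our setting in Appendix \ref{appA}. This fixes $\beta_0$.

\begin{lemma}\label{IR}
If $\beta_0$ is a sufficiently small absolute constant, then for $D\in\mathcal U$ and $s<s_c(D)$,
\[
s\le\tfrac54,\qquad\eta\le\eta_0,\qquad\|\Pi-\delta\|_{\ell^1}\le\tfrac15,\qquad\|\Pi\|_{1,4}+\|E\|_{1,4}\le C_\Lambda,
\]
\[
\hat E(k)\ge\chi^{-1}+(s-\tfrac14)(1-\hat D(k)),\qquad\partial_s\chi\ge\tfrac12\chi^2 .
\]
\end{lemma}

From now on, $D\in\mathcal U$.

\subsection{The response of a connection that avoids obstacles}
Put
\[
\Delta=P-\Pi,\qquad\Delta^\bullet=P^\bullet-\Pi^\bullet,\qquad L=1+ZJ,\qquad U=L\Delta .
\]

\begin{lemma}\label{strand}
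We have $\Pi^\bullet=\partial_f\Pi$. For all finite $B$ and $S$,
\begin{align}
Z^\bullet={}&(1+UJ)(\partial_f\tau)(1+JU^T)+L\Delta^\bullet L^T\notag\\
&+(1+UJ)\tau fU^T+Uf\tau(1+JU^T)+UfU^T.\label{resolvent}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{expansion}, $LP=Z$, and hence $L(1-PJ)=1$. The coefficient of $\eps$ in \eqref{OZ} therefore gives
\begin{equation}\label{Zdot}
Z^\bullet=LP^\bullet L^T+ZfZ .
\end{equation}
With $L_0=1+\tau J$, the case without obstacles reads $\partial_f\tau=L_0\Pi^\bullet L_0+\tau f\tau$. Differentiating $\tau=\Pi+\Pi J\tau$ gives the same equation with $\partial_f\Pi$ in place of $\Pi^\bullet$. As $L_0$ is invertible, the first claim follows.

Next, $UL_0=LPL_0-L\Pi L_0=ZL_0-L\tau=Z-\tau$. Thus
\[
Z=(1+UJ)\tau+U,\qquad L=(1+UJ)L_0 .
\]
Write $P^\bullet=\Pi^\bullet+\Delta^\bullet$ in \eqref{Zdot}, and insert these two identities and their transposes.
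\end{proof}

Call $Z,\tau,\partial_f\tau$ \emph{propagators}, and $\Delta,\Delta^\bullet$ \emph{insertions}. When \eqref{resolvent} is multiplied out, it has a fixed number of terms, each of the following form:
\begin{equation}\label{shape}
\parbox{0.85\textwidth}{a product of propagators and at most two insertions, with a factor $J$ or $f$ between neighbours, in which any two propagators are separated by an insertion.}
\end{equation}
We write each insertion as a series of the form \eqref{P}, using the same copies of $\omega$ in both terms of the difference. The integrand then vanishes unless one of the clusters involved meets $B\cup S$.

\section{Regular series and their stability under differentiation}\label{iter}

In this section, $J=J_t$ is a smooth curve of subcritical kernels with directions in $\mathcal U$, and $t$ runs over a compact interval. Primes and superscripts $(k)$ denote derivatives in $t$.

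\subsection{Invariant functions}
Let $V$ be a finite set of \emph{labels}. Let $X_i$ be finitely many disjoint nonempty subsets of $V$, indexed by colours. Given a placement $\bx:V\to\Z^d$, the points of $\bx(V)$ are called \emph{marked}, and those of $\bx(X_i)$ are the \emph{sources} of colour $i$.

A \emph{configuration} is a family $H=(H_i)$ of finite multigraphs with vertices in $\Z^d$, such that $H_i$ contains the sources of colour $i$ and each of its components contains one of them. Edges may join arbitrary points, and loops are allowed. Under $\Ex$, each $H_i$ is the union of the clusters of its sources in its own independent copy of $\omega$.

\begin{definition}[Pieces]
A vertex of $H_i$ is a \emph{terminal} if it is marked or belongs to some $H_j$ with $j\ne i$. A \emph{piece} of $H_i$ is a nonempty connected set $K$ of non-terminal vertices that is joined to its complement by at most two edges. To \emph{reduce} $K$ is to delete it and, if there were two such edges, to join their outer ends by a new edge.

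A function $F(\bx,H)$ is \emph{invariant} if no reduction changes it. A vertex of $H_i$ is \emph{essential} if it lies in no piece.
\end{definition}

Among edge-disjoint paths, at most one can cross a piece $K$. This has the following consequence.
\begin{equation}\label{conn}
\parbox{0.85\textwidth}{For vertex sets $A,A',A''$ disjoint from $K$, reducing $K$ preserves the maximal number of edge-disjoint paths from $A'$ to $A''$ in $H_i\setminus A$.}
\end{equation}
By Menger's theorem, a non-terminal vertex is essential if and only if it has three edge-disjoint paths to the terminals. Hence reductions preserve the set of essential vertices.

The union of two pieces $K_1,K_2$ that are adjacent or intersect is again a piece. Indeed, let $|\partial K|$ count boundary edges. If the pieces are disjoint and adjacent, then $|\partial(K_1\cup K_2)|\le4-2$. If they intersect and neither contains the other, then $K_1\cap K_2$ has an edge to $K_1\setminus K_2$ and an edge to $K_2\setminus K_1$. Submodularity gives $|\partial(K_1\cup K_2)|\le4-|\partial(K_1\cap K_2)|\le2$.

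It follows that a piece is maximal if and only if its outer neighbours are essential. Also, every edge either has an essential end or lies inside a unique maximal piece.

\begin{lemma}\label{inv}
Let $B$ and $S$ be unions of marked points and of vertex sets $H_i$ of certain colours. Consider $W^B|_{\eps=0}$, $F_N|_{\eps=0}$, or a marked version of $F_N$, evaluated on multigraphs of other colours. If all its point arguments are marked, then it is invariant.
\end{lemma}

\begin{proof}
In each multigraph on which the function is evaluated, the sets $B$, $S$ and $A_j$ contain only terminals. The function is determined by two kinds of information: which terminals are connected after a set of terminals is deleted, and which terminals belong to $G_*$. For a marked version, this is needed with and without the edge $cc'$. By \eqref{conn}, reductions preserve all of it.
\end{proof}

\subsection{Regular series}
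A \emph{term} is a function of $t$ and $x\in\Z^d$ of the form
\[
\sum_{\bx}w_t(\bx)\,\Ex\,F(\bx,H).
\]
The sum is over the placements with two distinguished labels at $0$ and $x$. The function $F$ is invariant and independent of $t$. The weight $w_t$ is a product of factors $h(\bx_v-\bx_{v'})$ with $v,v'\in V$. Each is either a \emph{bond factor}, supported in $\Lambda$, or a \emph{free factor} $\tau^{(k)}$.

A diagram \emph{for} the term has a vertex set containing $V$. It has one bond for each bond factor, one uncoloured line for each free factor, and any number of coloured lines. Its realizations are required to extend $\bx$.

\begin{definition}[Regular series]\label{reg}
A \emph{regular series of order $n$} is a countable sum of terms, each with a countable list of diagrams, such that the following holds for some constant $C$.
\begin{enumerate}[(a)]
\item In each term, $|F|\le C$. All bond factors but at most $C$ are equal to $J$. The others are $J^{(k)}$ with $k\le n$, or functions independent of $t$ and bounded by $1$. There are at most $C$ free factors, all with $k\le n$.
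\item All listed diagrams are $6$-divisible. There are at most $CM^C2^M$ pairs of a term and a listed diagram of size $M$.
\item Let $\bx$ be a placement in which every bond has its displacement in $\Lambda$, and let $H$ be any configuration with $F(\bx,H)\ne0$. Then some listed diagram, of size $M$ say, is realized in $H$ with at least $M/10-C$ proper lines.
\end{enumerate}
\end{definition}

By Lemmas \ref{ladder}, \ref{strand} and \ref{inv},
\begin{equation}\label{start}
\partial_f\Pi\text{ is a regular series of order $0$, for each fixed $f$ with $|f|\le1$.}
\end{equation}
Here the source of colour $j$ is $u_j$, together with $c,c'$ if that colour carries the mark. The constant $C$ is absolute.

\begin{lemma}\label{bound}
Suppose that
\begin{equation}\label{lines}
\|J^{(k)}\|_{\ell^1}+\|\tau^{(k)}\|_{\ell^{7/6}}+\big\||x|^2\tau^{(k)}\big\|_{\ell^{7/5}}\le C_1,\qquad0\le k\le n .
\end{equation}
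Then a regular series of order $n$ converges absolutely in $\|\cdot\|_{1,2}$, even with $|w_t|$ and $|F|$ in place of $w_t$ and $F$. The bound depends only on $C$, $C_1$ and $\Lambda$.
\end{lemma}

\begin{proof}
By (c) and (P2), we may sum over the listed diagrams, with $\tau$ on the coloured lines. Choose a path in the diagram between the two distinguished labels. Then $|x|^2$ is at most $M$ times the sum of the squared displacements along this path. On a bond, such a weight is bounded. A line that carries it is declared exceptional.

Apply Lemma \ref{holder} as in \eqref{basic}. For the free and the exceptional lines, use \eqref{lines} and the Hausdorff--Young inequality. A diagram of size $M$ contributes at most $C'M^24^M\eta_0^{M/10}$. By (b) and the choice of $\eta_0$, the sum converges.
\end{proof}

\subsection{Attaching an essential vertex to a diagram}
The next lemma is the reason why summing over essential vertices causes no divergence.

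\begin{lemma}\label{anchor}
Let $\Gamma$ be a $6$-divisible diagram of size $M$ for a term. There is a family of $6$-divisible diagrams, each obtained from $\Gamma$ by adding bridges and each with a specified new vertex, that has the following properties.
\begin{enumerate}[(i)]
\item At most $CM^C2^\mu$ of its members have size $M+\mu$.
\item Suppose that $\Gamma$ is realized in $H$ with $\nu$ proper lines, and that $a$ is an essential vertex of $H_i$. Then a member, of size $M+\mu$ say, is realized in $H$ with its specified vertex at $a$ and with at least $\nu+\mu/10-C$ proper lines. The old vertices keep their positions.
\end{enumerate}
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Call the paths of colour $i$ in the given realization \emph{old}. Let $Y$ be the set of terminals of $H_i$. Let $Y_0$ consist of the marked points in $H_i$ and the vertices of the old paths.

A trail is a path without repeated edges. A trail $T$ through $a$ has two arms, which may be trivial. Given a path that runs from a point $z$ up to its first visit to $T$, we can \emph{redirect} $T$ to $z$: we replace the outer part of the arm that is hit by this path. The new trail still passes through $a$, and keeps one of the two ends of $T$.

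\smallskip\noindent\textbf{Step 1.}
Since $a$ is essential, there are two edge-disjoint paths from $a$ to $Y$. Stop each at its first visit to $Y\cup Y_0$. This gives a trail $T$ through $a$ that uses no edge of an old path. If neither end is in $Y_0$, redirect $T$ along a shortest path from $Y_0$. Such a path exists because each component of $H_i$ contains a source.

Now one end of $T$ is in $Y_0$ and the other is in $Y\cup Y_0$. If the other is an unmarked terminal, it lies in some $H_j$ with $j\ne i$. We then \emph{prolong} $T$ inside $H_j$, up to the first point that is marked or lies on a path of colour $j$. In this way $T$ gives a bridge with at most three lines and with a vertex at $a$. The only exception is that both ends of $T$ lie on the same old path $\gamma$. We assume this from now on.

\smallskip\noindent\textbf{Step 2.}
Let $O$ consist of $Y$, the two ends of $\gamma$, and the vertices of the other old paths. A \emph{cell} is a component of $H_i$ with the edges of $\gamma$ removed. The \emph{hull} of a cell that meets $\gamma$ is the smallest subpath of $\gamma$ containing the intersection. Let $\mathcal C_1$ be the cell containing $T$.

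We claim that there are cells $\mathcal C_1,\dots,\mathcal C_k$ such that $\mathcal C_{j+1}$ meets the hull of $\mathcal C_j$ for each $j<k$, and $\mathcal C_k$ meets $O$. If not, the union of all cells reached in this way from $\mathcal C_1$ misses $O$. It meets $\gamma$ in a subpath, it is connected, and its only boundary edges are two edges of $\gamma$. It is therefore a piece containing $a$, which is impossible.

Choose such a sequence with $k$ minimal. If $k=1$, redirect $T$ along a shortest path from $O$ in $\mathcal C_1$, and prolong it if necessary. This gives the required bridge.

\smallskip\noindent\textbf{Step 3.}
Let $k\ge2$. By minimality, the cells are distinct, only $\mathcal C_k$ meets $O$, and $\mathcal C_{j+1}$ misses the hulls of $\mathcal C_1,\dots,\mathcal C_{j-1}$. Pick a point $c_{j+1}\in\mathcal C_{j+1}$ in the hull of $\mathcal C_j$.

For $2\le j<k$, choose a path $T_j$ in $\mathcal C_j$ from $c_j$ to a point $c_j^*\in\gamma$ on the other side of $c_{j+1}$. Redirecting $T$ if necessary, we also find a trail $T_1$ in $\mathcal C_1$ through $a$, whose ends $c_1,c_1^*\in\gamma$ lie on opposite sides of $c_2$. Finally, let $T_k$ be a shortest path in $\mathcal C_k$ from $c_k$ to $O$, prolonged if necessary. These trails are edge-disjoint from each other and from the old paths.

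Add $T_k,T_{k-1},\dots,T_1$ to the diagram, in this order. The first is a bridge. When $T_j$ is added for $j<k$, its ends are separated on $\gamma$ by the vertex already placed at $c_{j+1}$. They therefore subdivide different lines, and $T_j$ is a bridge too. By Lemma \ref{ops}(ii), the result is $6$-divisible. The size has grown by $\mu=3k+O(1)$. The lines $T_2,\dots,T_{k-1}$ are proper, and subdivision never lowers the number of proper lines. This proves (ii).

It remains to count the possible diagrams. Let $I_j$ be the union of the subpaths $[c_l,c_l^*]$ of $\gamma$ with $l\le j$. It is a subpath that contains $c_{j+1}$. For $j\le k-2$, the points $c_{j+2}$ and $c_{j+1}^*$ lie outside $I_j$, on the same side and in this order. Hence there are at most $C2^k$ possible orders of all these points along $\gamma$. Apart from this order, only a bounded number of lines, vertices and colours have been chosen. This proves (i).
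\end{proof}

\subsection{Differentiation preserves regularity}

\begin{lemma}\label{diff}
A regular series of order $n$ is continuously differentiable in $t$, and its derivative is a regular series of order $n+1$. The new constant in Definition \ref{reg} depends only on the old one.
\end{lemma}

\begin{proof}
Fix a term and a placement. If the derivative falls on a factor of $w_t$, we obtain a term with the same $F$ and the same diagrams. A diagram of size $M$ is used at most $M$ times in this way. It remains to differentiate $\Ex F$.

\smallskip\noindent\textbf{Step 1. Grouping the edges.}
For a family of multigraphs, let a superscript $\circ$ denote the removal of all components without a source. By (P4), with $f=J'$, colour $i$ contributes
\[
\Ex\sum_{e\in H_i}\theta_e\big[F(H)-F((H-e)^\circ)\big].
\]
Introduce two new labels $a,b$, as additional sources of colour $i$. We use the same letters for their positions. Write $\tilde H$ for the resulting configuration, and $\tilde H+ab$ for $\tilde H$ with one more edge of colour $i$. The operation $\circ$ and the word ``essential'' will always refer to the original labels. Set
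\[
F_{ab}(\tilde H)=F(\tilde H+ab)-F(\tilde H^\circ)
\]
if $\tilde H+ab$ is a configuration for the original labels, and $F_{ab}=0$ otherwise. Let $I_1$ be the indicator that at least one of $a,b$ is essential in $\tilde H_i+ab$, and let $I_2$ be the indicator that both are. By (P3), the edges with an essential end contribute
\begin{equation}\label{type1}
\tfrac12\sum_{a,b}J'(a-b)\,\Ex[I_1F_{ab}].
\end{equation}

Every other edge $e$ lies inside a maximal piece $K$. By invariance, it contributes nothing unless $K$ has two boundary edges $au$ and $vb$, with $u,v\in K$, and $e$ is pivotal for $u\leftrightarrow v$ in $K$. In that case, let $\tilde H$ be $H$ with $K$ deleted. Reducing $K$ gives $F(H)=F(\tilde H+ab)$. Reducing what remains of the two halves of $K$ gives $F((H-e)^\circ)=F(\tilde H^\circ)$. Maximality of $K$ is equivalent to $I_2=1$.

Apply (P3) to the two boundary edges. Once they are removed, $K$ is the cluster of $u$. It must contain $v$ and be disjoint from the vertex sets
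\[
B=\tilde H_i,\qquad S=\bx(V)\cup\bigcup_{j\ne i}H_j .
\]
Given $\tilde H$, the $i$-th copy of $\omega$ has its original law off $B$. The conditional expectation of the sum of $\theta_e$ over the pivotal edges of $K$, on this event, is therefore $Z^\bullet(u,v)$ for the obstacles $B,S$. Each piece is counted in two orientations. Hence the remaining edges contribute
\begin{equation}\label{type2}
\tfrac12\sum_{a,u,v,b}J(a-u)J(v-b)\,\Ex\big[I_2F_{ab}\,Z^\bullet(u,v)\big].
\end{equation}

\smallskip\noindent\textbf{Step 2. The new terms.}
Insert \eqref{resolvent} into \eqref{type2}, and multiply out. Treat $\tau$ and $\partial_f\tau=\tau'$ as free factors. Write each $Z$ as an expectation of $W^B|_{\eps=0}$, and each insertion as a series of the form \eqref{P}, using new labels and new colours.

We check that all integrands are invariant. A piece for the enlarged system contains neither $a$ nor $b$. If its colour is an original one, it is also a piece of $\tilde H+ab$ for the original system. In $\tilde H^\circ$ it is either a piece or absent. By \eqref{conn}, $F_{ab}$, $I_1F_{ab}$ and $I_2F_{ab}$ are invariant. The remaining factors are invariant by Lemma \ref{inv}. We have thus obtained terms that satisfy (a) with order $n+1$.

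\smallskip\noindent\textbf{Step 3. The new diagrams.}
Suppose that a new integrand is nonzero. Then $F(\tilde H+ab)$ or $F(\tilde H^\circ)$ is nonzero. In both cases, an old diagram is realized in $\tilde H+ab$ as in (c).

For \eqref{type2}, apply Lemma \ref{anchor} twice, to obtain vertices at $a$ and $b$. For \eqref{type1}, apply it to whichever of $a,b$ is essential, and attach the other by the bond $(a,b)$. If a path uses the added edge $ab$, replace its line by a chain of three lines through $a$ and $b$. Otherwise, add a line $(a,b)$. By Lemma \ref{ops}(iii), we have a $6$-divisible diagram with a special line $\ell=(a,b)$, whose other coloured lines are realized in $\tilde H$. For \eqref{type1}, the line $\ell$ is parallel to a bond, and we simply delete it.

For \eqref{type2}, we replace $\ell$ by the product \eqref{shape} and its two flanking bonds. A propagator becomes one line. This line is free for $\tau$ and $\tau'$, and is realized in its own colour for $Z$. An insertion has a nonzero integrand, so Lemma \ref{ladder} applies with or without the obstacles. It becomes a realized ladder or marked ladder.

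Moreover, one of the multigraphs of each insertion contains a point $z\in B\cup S$. Follow a path in that multigraph from $z$ up to its first visit to a source or a path of its colour. This subdivides at most one line of the ladder, which is then $6$-divisible. If $z$ is not an original marked point, it lies in some $\tilde H_j$. Follow a path in $\tilde H_j$ from $z$ up to a source or a path of colour $j$. We obtain a \emph{tie}, made of at most two lines, from the ladder to an existing vertex or to a line realized in $\tilde H$.

To check divisibility, contract each ladder to a point. What remains comes from the diagram containing $\ell$ by adding the ties as bridges, each with one end on $\ell$ and the other end elsewhere. By \eqref{shape}, each resulting part of $\ell$ stands for at most one propagator. If it stands for none, we contract it. Lemma \ref{ops}(ii)--(iv) shows that the new diagram is $6$-divisible.

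\smallskip\noindent\textbf{Step 4. Counting and summation.}
We have used Lemma \ref{anchor} at most twice, added at most two ladders, and made a bounded number of other changes. A ladder of length $N$ adds $5N+O(1)$ to the size and at least $N/2-1$ proper lines. The other changes alter both numbers by $O(1)$. This gives (c).

An old pair of size $M$ produces at most $C(M')^C2^{M'-M}$ new pairs of size $M'$, and only for $M'\ge M$. Indeed, the exponential factors come from Lemma \ref{anchor}(i) and from the $2^N$ ladders. All other choices are those of a bounded number of lengths, colours, lines and vertices. Summing over $M$ gives (b).

By (P1), the bounds \eqref{lines} hold to every order with some finite constants. Lemma \ref{bound} and Fubini's theorem now show that the increments of the old series are the integrals of the new one. Applied to the new series, the same conclusion shows that it is continuous in $t$. The lemma follows.
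\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{fin}

\subsection{Uniform bounds along the level sets}
For $0<m\le1/2$, define $s_m(D)$ by $\chi=1/m$. By (P1) and Lemma \ref{IR}, $s_m$ is smooth on $\mathcal U$, satisfies $1/2\le s_m\le5/4$, and increases to $s_c$ as $m\downarrow0$.

Let $D$ lie in a compact subset of $\mathcal U$. Let $g$ be even and supported in $\Lambda$, with $|g|\le1$ and $\sum_xg(x)=0$. For small $|t|$, consider the curve
\[
J_t=s(t)(D+tg),\qquad s(t)=s_m(D+tg).
\]
Below, ``bounded'' means bounded uniformly in $m,D,g,t$. Let $(H_n)$ be the statement that $|s^{(k)}|$ and $\|\Pi^{(k)}\|_{1,2}$ are bounded for $k\le n$. The next lemma is where the choice of the curve matters. It is proved in Appendix \ref{appB}.

\begin{lemma}\label{free}
If $(H_n)$ holds, then for $k\le n$ the following are bounded: $E^{(k)}$ in $\|\cdot\|_{1,2}$; $\tau^{(k)}$ in $\ell^r$, for each $r>d/(d-2)$; and $|x|^2\tau^{(k)}$ in $\ell^r$, for each $r>d/(d-4)$.
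\end{lemma}

We prove $(H_n)$ by induction. Lemma \ref{IR} gives $(H_0)$. Assume $(H_n)$. For $d\ge15$, we have $d/(d-2)<7/6$ and $d/(d-4)<7/5$. Thus Lemma \ref{free} gives \eqref{lines} with a uniform constant. By \eqref{start} and Lemmas \ref{diff} and \ref{bound}, the functions $\partial_D\Pi$ and $\partial_g\Pi$ and their first $n$ derivatives in $t$ are bounded in $\|\cdot\|_{1,2}$.

The chain rule gives
\begin{equation}\label{chain}
\Pi'=s'(\partial_D\Pi+t\,\partial_g\Pi)+s\,\partial_g\Pi .
\end{equation}
Differentiating $1/\hat\Pi(0)-s=m$, we obtain
\begin{equation}\label{ode}
\kappa\,s'=-\frac{s\,\partial_g\hat\Pi(0)}{\hat\Pi(0)^2},\qquad\kappa=1+\frac{\partial_D\hat\Pi(0)+t\,\partial_g\hat\Pi(0)}{\hat\Pi(0)^2}=\frac{\partial_s\chi}{\chi^2}.
\end{equation}
By Lemma \ref{IR}, $\kappa\ge1/2$ and $\hat\Pi(0)\ge4/5$. Differentiating \eqref{ode} $n$ times bounds $s^{(n+1)}$. Differentiating \eqref{chain} $n$ times then bounds $\Pi^{(n+1)}$. This is $(H_{n+1})$.

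\subsection{Proof of Theorem \ref{main2}}
By polarization, bounds on all directional derivatives give bounds on all partial derivatives. Hence $s_m$, $\tau\in\ell^r$, and $E$ in the norm $\|\cdot\|_{1,2}$ have derivatives in $D$ of every order that are locally bounded, uniformly in $m$. A pointwise norm limit of such a family is smooth. This proves (i).

Connection probabilities are left-continuous in $s$. Therefore $\tau$ increases to $\tau_{c,D}$ as $m\downarrow0$, and converges in $\ell^r$. This proves (ii).

The kernels $E$ are bounded in $\|\cdot\|_{1,4}$, hence relatively compact in $\|\cdot\|_{1,2}$. Any limit point $E_c$ satisfies $\hat E_c\hat\tau_{c,D}=1$ almost everywhere, so the limit exists. It is even, has sum zero and a finite fourth moment, and depends smoothly on $D$ in $\|\cdot\|_{1,2}$. By Lemma \ref{IR}, $\hat E_c\ge\frac14(1-\hat D)$. This proves (iii), with $Q_D(k)=-\frac12\sum_xE_c(x)(k\cdot x)^2$. \qed

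\subsection{Proof of Theorem \ref{main1}}
Here $\hat D(k)=\sum_ia_i\cos k_i$, with $\sum_ia_i=1$. Let $a=\max_ia_i$, and suppose that $a\le1/56$. Then $d\ge56$. By the weighted AM--GM inequality and Jensen's inequality,
\[
\int_{\mathbb T^d}(1-\hat D)^{-14}\le\prod_i\int_{\mathbb T}(1-\cos k)^{-14a_i}\le\Big(\int_{\mathbb T}(1-\cos k)^{-1/4}\Big)^{56}.
\]
Also, $\int|\hat D|^{14}\le\sum_xD(x)^2\le a$. Thus $\beta(D)\le Ca^{1/14}$ with an absolute constant $C$. Choose $p_*\le1/224$ so small that $a\le4p_*$ implies $D\in\mathcal U$.

At a point of $\mathcal S_d\cap(0,p_*)^d$, we have $s\ge1$ and $J\le2p_*$, so that $a\le4p_*$. By Theorem \ref{main2}, $\mathcal S_d$ is a smooth graph near this point. Finally, if $d\ge1/p_*$, the isotropic $D$ lies in $\mathcal U$, and its critical probability is at most $5/(8d)<p_*$. \qed

\appendix

\section{Proof of Lemma \ref{IR}}\label{appA}

We use a bootstrap of the kind found in \cite{HS,BCHSS}. Put $[h]_k=\sum_x(1-\cos k\cdot x)|h(x)|$ and $\tau_k(x)=(1-\cos k\cdot x)\tau(x)$. Define
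\[
\Theta=\sup_{k\ne0}\frac{\|\widehat{\tau_k}\|_{L^{7/2}}}{1-\hat D(k)} .
\]
Assume that
\begin{equation}\label{boot}
s\le2,\qquad\sup_k|\hat\tau(k)|(1-\hat D(k))\le9,\qquad\Theta\le3\cdot10^4 .
\end{equation}
We show that these bounds then hold with $5/4$, $8$ and $2\cdot10^4$ on their right-hand sides. They hold at $s=0$, and the left-hand sides are continuous on $[0,s_c)$ by (P1). Hence the improved bounds hold on all of $[0,s_c)$.

\subsection{Step 1: Smallness of $\Pi-\delta$}
By \eqref{boot}, $\eta\le18\beta_0\le\eta_0$, so Lemma \ref{expansion} applies. The term $N=0$ of $\Pi(x)$ is the probability that $0$ and $x$ are doubly connected, which is $1$ at $x=0$. Thus every ladder contributing to $\Pi-\delta$ has at least $\max(1,N/2)$ proper lines. By \eqref{basic}, $\|\Pi-\delta\|_{\ell^1}\le C\beta_0$.

To estimate $[\Pi]_k$, choose one proper line, and a path in the ladder from $u_0$ to $y_N$ that avoids it. Along this path, use
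\[
1-\cos\sum_{i=1}^Mt_i\le M\sum_{i=1}^M(1-\cos t_i).
\]
A weighted bond gives $s(1-\hat D(k))$, and a weighted line is exceptional in Lemma \ref{holder}. At least $\max(1,N/2-1)$ factors $\eta$ remain. Hence $[\Pi]_k\le C\beta_0(1-\hat D(k))$. The constants are absolute. For small $\beta_0$, the Neumann series gives
\[
\Pi^{-1}=\delta+\rho,\qquad\|\rho\|_{\ell^1}\le\tfrac14,\qquad[\rho]_k\le\tfrac14(1-\hat D(k)).
\]

\subsection{Step 2: Improving the bounds}
Since $0<\hat E(0)=1+\hat\rho(0)-s$, we have $s\le5/4$ and $\hat E(0)\ge(3/4-s)_+$. Using $1-\hat D\le2$, we get
\[
\hat E(k)\ge\hat E(0)+(s-\tfrac14)(1-\hat D(k))\ge\tfrac18(1-\hat D(k)).
\]
In particular, $\|\hat\tau\|_{L^7}\le8(1+\beta_0)\le16$.

Write $e_0=\hat E(l)$ and $e_\pm=\hat E(l\pm k)=e_0-\alpha\mp\sigma$, where
\[
\alpha=\sum_xE(x)\cos(l\cdot x)(1-\cos k\cdot x),\qquad\sigma=\sum_xE(x)\sin(l\cdot x)\sin(k\cdot x).
\]
Then
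\[
\widehat{\tau_k}(l)=-\frac{\alpha}{2e_0}\Big(\frac1{e_+}+\frac1{e_-}\Big)-\frac{\sigma^2}{e_0e_+e_-}.
\]
We have $|\alpha|\le[E]_k\le\frac32(1-\hat D(k))$ and $\sigma^2\le4[E]_l[E]_k\le72e_0(1-\hat D(k))$. Therefore $\Theta\le74\|\hat\tau\|_{L^7}^2\le2\cdot10^4$. This closes the bootstrap.

\subsection{Step 3: The remaining estimates}
Letting $k\to0$ along the axes in the bound on $\Theta$, we see that the Fourier transform of $|x|^2\tau$ is bounded by $C_\Lambda$ in $L^{7/2}$. No line disconnects a ladder, so there are two paths from $u_0$ to $y_N$ without a common line. Distribute one factor $|x|^2$ along each, and apply Lemma \ref{holder} with at most two exceptional lines. This bounds $\|\Pi\|_{1,4}$. The Neumann series then bounds $\|E\|_{1,4}$.

The last estimate is the inequality of Aizenman and Newman \cite{AN}. Let $G$ be the cluster of $0$, and let $\tau^G$ be the two-point function with $G$ deleted. By (P3) and (P4),
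\[
\partial_s\chi=\sum_{x,y,u}D(u-y)\,\Ex\big[\one\{y\in G\}\,\tau^G(u,x)\big].
\]
By (P2), $\tau^G(u,x)\ge\tau(x-u)-\sum_{w\in G}\tau(w-u)\tau(x-w)$ and $\mathbb P(y,w\in G)\le\sum_z\tau(z)\tau(y-z)\tau(w-z)$. Hence $\partial_s\chi\ge\chi^2(1-\int\hat D\hat\tau^3)$. The integral is at most $8\beta_0\cdot16^2\le1/2$. \qed

\section{Proof of Lemma \ref{free}}\label{appB}

Say that a family of functions has \emph{degree} $p$, where $0\le p<d$, if it is bounded in $\ell^r$ for every $r>d/(d-p)$. By Young's inequality, degrees add under convolution as long as their sum is less than $d$.

Let $\nabla^\alpha$ denote lattice differences. If all moments of $h$ of order less than $q$ vanish, then
\begin{equation}\label{taylor}
h=\sum_{|\alpha|=q}\nabla^\alpha h_\alpha,\qquad\|h_\alpha\|_{1,p}\le C\|h\|_{1,p+q}.
\end{equation}
This follows by applying the discrete Taylor formula to each $\delta_x$ in $h=\sum_xh(x)\delta_x$.

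\subsection{Step 1: $\nabla^\alpha\tau$ has degree $2-|\alpha|$ for $|\alpha|\le2$}
We invert $E$ in a convolution algebra, a device used for the lace expansion in \cite{BHK}. By Lemma \ref{IR}, $\hat E(k)\ge m+c|k|^2$ on $[-\pi,\pi]^d$. Moreover, $\hat E(k)=m+Q(k)+O(|k|^4)$, where $Q$ is a quadratic form with $c|k|^2\le Q(k)\le C|k|^2$. Define a finitely supported kernel $E_0$ by
\[
\hat E_0(k)=m+Q(\sin k_1,\dots,\sin k_d)+\Big(\sum_i(1-\cos k_i)\Big)^2 .
\]
Then $\hat E_0$ is comparable to $m+|k|^2$, and $|\partial^\gamma(1/\hat E_0)|\le C_\gamma|k|^{-2-|\gamma|}$. A dyadic decomposition in $k$ gives $|\nabla^\alpha\tau_0(x)|\le C(1+|x|)^{2-d-|\alpha|}$ for $|\alpha|\le3$, where $\tau_0=E_0^{-1}$.

The moments of $E-E_0$ of order less than three vanish. By \eqref{taylor}, with $q=3$ and $p=1$, the kernels $E*\tau_0=\delta+(E-E_0)*\tau_0$ are bounded in $\|\cdot\|_{1,1/2}$. They therefore form a relatively compact subset of $\ell^1$. Their Fourier transforms are bounded below by a positive constant. By Wiener's lemma and the continuity of inversion, their inverses are bounded in $\ell^1$. Since $\tau=(E*\tau_0)^{-1}*\tau_0$, the claim follows.

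\subsection{Step 2: Derivatives in $t$}
Under $(H_n)$, \eqref{E} shows that $E^{(k)}$ is bounded in $\|\cdot\|_{1,2}$ for $k\le n$. These kernels are even. Since $\hat E(0)=m$ is constant along the curve, they have sum zero for $k\ge1$. Let $X$ denote multiplication by one coordinate of $x$. By \eqref{taylor} and Step 1,
\begin{itemize}
\item $E^{(k)}*\tau$ has degree $0$, for $1\le k\le n$;
\item $(XE^{(k)})*\tau$ has degree $1$, for $0\le k\le n$;
\item $(X^2E^{(k)})*\tau$ has degree $2$, for $0\le k\le n$.
\end{itemize}
Differentiating $E*\tau=\delta$, we write $\tau^{(k)}$ as a finite linear combination of convolutions of $\tau$ with factors of the first kind. Thus $\tau^{(k)}$ has degree $2$.

The operator $X$ is a derivation for convolution, and $X\tau=-\tau*(XE)*\tau$. Each term of $X^2\tau^{(k)}$ therefore consists of $\tau$, factors of the first kind, and either two factors of the second kind or one of the third. Thus $X^2\tau^{(k)}$ has degree $4$. \qed

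\end{document}
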